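\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mse}{\operatorname{MSE}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dsq}{\Delta\circ\Delta}
\renewcommand{\hat}{\widehat}

\begin{document}
\title[Sharp rates for matrix completion]{Sharp rates for matrix completion with arbitrary missingness probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each entry of a bounded $m\times n$ matrix of rank $r$, where $m\le n$, is revealed with noise, with a probability that is an unknown function $f$ of the entry. Bhattacharya and Chatterjee gave a consistent estimator for bounded rank and Lipschitz $f$. We remove all assumptions on $f$ and $r$ and find the minimax mean squared error up to a universal constant. It is the infimum over $p$ of $r/(pm)+\ve(p)$, capped at one, where $\ve(p)$ is the fraction of entries revealed with probability less than $p$. An estimator without tuning parameters attains this rate, and the rate is optimal for every distribution of the probabilities. A polynomial time version loses at most a factor $\sqrt r$ in the first term, and so is optimal for bounded rank. We show that low degree polynomials cannot avoid this loss for sparsely observed square matrices. In the absence of noise there is no loss.
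\end{abstract}

\maketitle

\section{Introduction}
Suppose that we see noisy versions of some of the entries of an $m\times n$ matrix $M=(m_{ij})$, where $m\le n$. The quality of an estimate $\hat M=(\hat m_{ij})$ will be measured by
\[
\mse(\hat M):=\frac1{mn}\sum_{i,j}\ee(\hat m_{ij}-m_{ij})^2,
\]
and a sequence of estimates is called consistent if this quantity tends to zero. The problem is well understood when all entries are revealed independently with the same probability $p$. For noisy observations of a bounded matrix of rank $r$, the best possible error is then of order $r/(pm)$ \cite{klt,klopp}.

In applications the chance of seeing an entry often depends on its value. Bhattacharya and Chatterjee \cite{bc} studied the model where the $(i,j)$-th entry is revealed with probability $f(m_{ij})$, for an unknown function $f$. Their main result \cite[Theorem 2.1]{bc} is that a modification of the singular value thresholding estimator of \cite{usvt} is consistent if the rank stays bounded and $f$ is a fixed Lipschitz function with no zeros on the support of the limiting distribution of the entries. For noiseless data they proved consistency of a variant of the Cand\`es--Recht estimator \cite{cr}, assuming almost everywhere continuity and positivity of $f$ \cite[Theorem 2.4]{bc}. Neither estimator needs tuning.

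Finite sample bounds are known when all the probabilities are at least $p$. Klopp \cite{klopp} obtained the rate $r(L+\log n)/(p^2mn)$, where $L$ is a known bound on the expected number of observations in a row or column. This is optimal when the probabilities are comparable and $np\ge\log n$, but it deteriorates when some entries are made \emph{more} likely to be seen. The ratio of the largest to the smallest probability also enters the recent bounds of \cite{cnxz}, where the probabilities follow a low rank logistic model (see also \cite{machen}). Wang, Wong, Mao and Chan \cite{wwmc} removed this ratio by reweighting the observations. They work over max-norm balls of known radius, and for rank $r$ their bound gives the slow rate $r/\sqrt{pm}$, up to a logarithm. Reweighting is also the basis of the algorithms of Cheng and Ge \cite{cg} and Kelner, Li, Liu, Sidford and Tian \cite{kllst}, which apply to incoherent square matrices when $np$ exceeds a polynomial in the rank, the incoherence and $\log n$. Missingness that depends on the noisy value is a different problem, for which see \cite{azzz}.

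In this paper we determine the minimax error in the model of \cite{bc} for arbitrary $f$ and $r$, with no logarithmic factors and no tuning parameters (Theorem \ref{mainthm}). The optimal estimator uses an exhaustive search. Our principal algorithmic result (Theorem \ref{convthm}) is that convex programming achieves the error $r^{3/2}/(pm)$ when $f\ge p$, however uneven the probabilities are, and that entries with $f<p$ add only their proportion to the error. This is minimax optimal throughout the bounded rank setting of \cite{bc}, and it improves the rates for rank $r$ matrices quoted above from \cite{klopp,wwmc}.

One would like to have the minimax rate in polynomial time for every rank. We prove that low degree polynomials cannot achieve this, and that for them the exponent $3/2$ cannot be lowered (Theorem \ref{lowthm}). That theorem covers square matrices and small $p$. It is evidence about general polynomial time algorithms, not a proof. The best polynomial time rate for dense observations of large rank, or for $m$ much smaller than $n$, remains open.

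\section{Results}
\subsection{The problem}
Let $1\le r\le m\le n$, and let $M$ have rank at most $r$ and entries in $[-1,1]$. The matrix $X$ has independent entries in $[-1,1]$, and $\ee X=M$. Let $f:[-1,1]\to[0,1]$ be any function, and put $p_{ij}:=f(m_{ij})$. We observe $X$ on a random set $\Omega$, independent of $X$, which contains the positions $(i,j)$ independently with probabilities $p_{ij}$. Let $P$ be the indicator matrix of $\Omega$. Define
\[
\ve(p):=\frac{|\{(i,j):p_{ij}<p\}|}{mn},\qquad
R:=\min\Bigl\{1,\ \inf_{0<p\le1}\Bigl(\frac r{pm}+\ve(p)\Bigr)\Bigr\}.
\]
Our upper bounds never use the relation between $p_{ij}$ and $m_{ij}$, so they hold for any deterministic array of probabilities.

We write $\|\cdot\|_F$, $\|\cdot\|_\op$ and $\|\cdot\|_*$ for the Frobenius, operator and nuclear norms, and $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the entrywise norms. None of these is normalized. The entrywise product is $A\circ B$, the trace inner product is $\ip AB$, and $J$ is the matrix of ones. Positions are denoted by $e=(i,j)$. A \emph{line} is a row or a column. If $A$ has nonnegative entries, $[A]_D$ is the result of replacing by zero each line of $A$ whose sum exceeds $D$. The letter $C$ stands for universal constants. We have not tried to optimize any numerical constant.

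\subsection{The exhaustive estimator}\label{exsec}
Let $\cd$ be the set of powers of two in $[1,100n]$. A \emph{weight system} is a family $(W_D)_{D\in\cd}$ of random matrices with entries in $[0,1]$, supported on $\Omega$, such that $W_D$ has line sums at most $D$. It may depend on $\Omega$ and on auxiliary randomness, but not on $X$. Put
\begin{align}
\Phi_D(A)&:=\min\{\|A-B\|_1:\|B\|_\op\le100\sqrt D\}\notag\\
&\phantom{:}=\max_{\|T\|_\infty\le1}\bigl(\ip AT-100\sqrt D\,\|T\|_*\bigr),\label{phidef}
\end{align}
where the equality follows from the minimax theorem. The estimator associated with a weight system is a solution $\hat M$ of the semidefinite program
\begin{equation}\label{program}
\begin{gathered}
\text{minimize }\|Z\|_*\quad\text{subject to }\|Z\|_\infty\le1\text{ and}\\
\Phi_D\bigl(\tfrac12W_D\circ(Z-X)\bigr)\le n\ \text{ for all }D\in\cd.
\end{gathered}
\end{equation}
If the program is infeasible, we set $\hat M=0$. This is a weighted, multiscale form of the matrix Dantzig selector of \cite{cp}.

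The \emph{exhaustive estimator} takes $W_D$ to be a minimizer of
\[
\delta_D(W):=\max_{\|\Delta\|_\infty\le2}\Bigl(\frac D{4n}\|\Delta\|_F^2-\ip W{\dsq}-800\sqrt D\,\|\Delta\|_*\Bigr)
\]
among the binary matrices $W\le P$ with line sums at most $D$.

\subsection{The convex estimator}\label{convsec}
The \emph{convex estimator} is \eqref{program} with the following weights. Let $\phi(x):=\min\{1,\max\{0,x\}\}$ and $\psi(x):=\int_0^x\phi(u)\,du$. Fix $D\in\cd$ and put $d:=D/100$.
\begin{enumerate}
\item For a set $S$ of positions, minimize the convex function
\[
F_S(\Gamma):=\sum_{e\in S}\psi(\Lambda_e-1)+\frac dn\sum_e\psi(3-\Lambda_e)-d\log\det\Gamma
\]
over positive definite matrices $\Gamma$ of order $m+n$ with unit diagonal. Here $\Lambda_{ij}:=\sqrt d\,\Gamma_{i,m+j}$, and the second sum is over all positions.
\item At the minimizer, define $m\times n$ matrices $w(S)$ and $g(S)$ by
\[
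w_e(S):=1_{\{e\in S\}}\phi(\Lambda_e-1),\qquad g_e(S):=\phi(\Lambda_e-2).
\]
\item Draw independent uniform times $t_e\in[0,1]$, let $\Omega_t:=\{e\in\Omega:t_e\le t\}$, and put
\[
\bar w:=4\int_{1/4}^{1/2}w(\Omega_t)\,dt,\qquad \bar g:=4\int_{1/4}^{1/2}g(\Omega_t)\,dt.
\]
\item Set $W_D:=\frac13(\bar w+[P\circ\bar g]_D+[P]_D)$.
\end{enumerate}
Lemma \ref{kktlmm} below shows that this is a weight system. Since $\Omega_t$ takes at most $mn+1$ values, the estimator requires polynomially many convex programs of polynomial size. It runs in polynomial time in this usual sense, and we state the results for exact solutions. Neither estimator uses any knowledge of $r$, $f$ or the noise level.

\subsection{Error bounds}
Our first result identifies the minimax rate.
\begin{thm}\label{mainthm}
\textup{(a)} The exhaustive estimator satisfies $\mse(\hat M)\le CR$.

\textup{(b)} Fix $1\le r\le m\le n$ and any list of $mn$ numbers in $[0,1]$. There are a Lipschitz function $f$ and a finite family of matrices $M$ as above, for each of which the numbers $f(m_{ij})$ form the given list, with the following property. If $X$ has entries $\pm1$, then every estimator has $\mse(\hat M)\ge R/C$ for some $M$ in the family.
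\end{thm}
\begin{remark}
If $r$ is known and $f\ge p$, a standard covering argument for rank constrained least squares gives the rate $r\log n/(pm)$. Part (a) removes the logarithm, the knowledge of $r$ and the lower bound on $f$.
\end{remark}

The next theorem concerns polynomial time estimation. Let $L$ be the largest line sum of $(p_{ij})$, so that $L\le n\sup f$.
\begin{thm}\label{convthm}
For every $p\in(0,1]$, the convex estimator satisfies
\[
\mse(\hat M)\le C\Bigl(\frac{\kappa\,r}{pm}+\ve(p)\Bigr),\qquad\text{where }\ \kappa:=\min\Bigl\{\sqrt r,\ 1+\frac L{pn}\Bigr\}.
\]
In particular, $\mse(\hat M)\le C\sqrt r\,R$.
\end{thm}
\begin{cor}\label{conscor}
Consider a sequence of problems, indexed by $k$, with $m_k\to\infty$, bounded rank, and arbitrary functions $f_k$. The convex estimator is consistent if
\begin{equation}\label{conscond}
\lim_{k\to\infty}\ve_k(t/m_k)=0\quad\text{for every }t>0.
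\end{equation}
If \eqref{conscond} fails, no estimator is uniformly consistent over the problems with the same rank bound and the same lists of probabilities.
\end{cor}
\begin{proof}
For large $k$ we have $\min\{1,r/t,\ve_k(t/m_k)\}\le R_k\le r/t+\ve_k(t/m_k)$. So \eqref{conscond} is equivalent to $R_k\to0$. Apply Theorems \ref{convthm} and \ref{mainthm}(b).
\end{proof}
\begin{remark}
The hypotheses of either Theorem 2.1 or Theorem 2.4 of \cite{bc} imply \eqref{conscond}. Indeed, along a subsequence the empirical distribution of the entries converges to some $\mu$, and $f$ is continuous and positive $\mu$-almost everywhere. The empirical distribution of the $p_{ij}$ then converges to a law with no atom at zero.
\end{remark}

Without noise, the second estimator of \cite{bc} already attains the rate $R$.
\begin{thm}\label{crthm}
Suppose that $X=M$. Let $\hat M$ minimize the nuclear norm among matrices with entries in $[-1,1]$ that agree with $M$ on $\Omega$. Then $\mse(\hat M)\le CR$.
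\end{thm}

\subsection{A lower bound for low degree estimators}
Say that an estimator has \emph{degree at most $\ell$} if each of its entries is a sum of functions, each depending on the data at no more than $\ell$ positions. This includes all polynomials of degree $\ell$ in the entries of $P$ and $P\circ X$.
\begin{thm}\label{lowthm}
Let $m=n$, $\ell\ge1$ and $3\le\kappa\le\sqrt r$, and suppose that
\[
\frac{3r^2}{\kappa n}\le p\le\frac1{\ell^2\kappa^5}.
\]
There is a Lipschitz function $f$ with $p\le f\le\kappa p$ such that the following holds when $X$ has entries $\pm1$. For every estimator of degree at most $\ell$, there is a matrix $M$ of rank at most $r$, with entries in $[-1,1]$, for which
\[
\mse(\hat M)\ge\frac{\kappa\,r}{3000\,pn}.
\]
\end{thm}
\begin{remark}
Theorem \ref{convthm} gives the error $C\kappa r/(pn)$ for these problems, so the two bounds match. For example, take $r\approx n^a$ with $0<a<1/4$, $\kappa=\sqrt r$ and $p=3r^{3/2}/n$. The exhaustive estimator has error $O(r^{-1/2})$, while estimators of degree up to a constant times $n^{1/2-2a}$ have error at least $1/9000$. Bounds of this kind are a standard form of evidence for computational hardness \cite{schrammwein,sw}. They do not imply hardness in general, as the counterexample in \cite{mao} shows for testing problems.
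\end{remark}

\subsection{Proof sketch}
Weights with line sums at most $D$ keep the noise at level $\sqrt D$. So the error $\Delta=\hat M-M$ has small weighted norm $\ip{W_D}{\dsq}$, and the task is to bound $p\|\Delta\|_F^2$ by this norm with $D$ as small as possible. Apart from the exceptional entries, $\Omega$ contains a hidden uniform sample of density $p$, which does this with $D$ of order $np$. The exhaustive search finds weights that are at least as good.

The convex estimator instead divides the positions softly into two regions. On the region $J-\bar g$ the observations are plentiful, and the weights $\bar w$ approximate a multiple of that region in operator norm. This costs a factor $\sqrt r$, because $\dsq$ has larger nuclear norm than $\Delta$. On the region $\bar g$ the observations are so few that we can keep all of them, including the hidden uniform sample. For the lower bound, we hide the informative observations among uninformative ones placed where $M$ is nearly zero.

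\section{Proofs of Theorems \ref{mainthm} and \ref{crthm}}
The first lemma controls the noise without a logarithm, even for small $D$. The Gaussian comparison in its proof is a rectangular version of the one in van Handel \cite[Section 4]{vh}.
\begin{lmm}\label{noiselmm}
Let $D\ge1$, and let $(b_{ij})$ have entries in $[0,1]$ and line sums at most $D$. If $A$ has independent centered entries with $|A_{ij}|\le b_{ij}$, then $\ee\Phi_D(A)\le n\exp(-\sqrt D)$.
\end{lmm}
\begin{proof}
Take $T$ with $\|T\|_\infty\le1$. By the singular value decomposition, $T_{ij}=\ip{u_i}{v_j}$ with $\sum|u_i|^2=\sum|v_j|^2=\|T\|_*$. At most $2\|T\|_*/\sqrt D$ of these vectors have squared length above $\sqrt D$. Replacing them by zero changes $\ip AT$ by at most $2\sqrt D\|T\|_*$. Grothendieck's inequality says that $\sum a_{ij}\ip{\hat u_i}{\hat v_j}$, for unit vectors $\hat u_i,\hat v_j$, is at most twice the maximum of the same sum over signs. Apply it with $a_{ij}=A_{ij}|u_i||v_j|$. It bounds the remaining sum by $2\sqrt D\,x^TAy$, for some $x,y$ with $|x_i|=D^{-1/4}|u_i|\le1$ and $|y_j|=D^{-1/4}|v_j|\le1$. Since $|x|^2+|y|^2\le2\|T\|_*/\sqrt D$,
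\[
\Phi_D(A)\le\sqrt D\max_{x,y}\bigl(2x^TAy-49\sqrt D(|x|^2+|y|^2)\bigr).
\]
Here and below, $x\in[-1,1]^m$ and $y\in[-1,1]^n$. The right side is convex in $A$. In the convex order, $A_{ij}$ is dominated by $b_{ij}$ times a random sign, and hence by $\sqrt{\pi/2}\,b_{ij}\gamma_{ij}$, where the $\gamma_{ij}$ are independent standard Gaussians. With $G(x,y):=\sum b_{ij}\gamma_{ij}x_iy_j$, we get
\begin{equation}\label{gauss}
\ee\Phi_D(A)\le\sqrt{2\pi D}\ \ee\max_{x,y}\bigl(G(x,y)-19.5\sqrt D(|x|^2+|y|^2)\bigr).
\end{equation}

Let $B:=(b_{ij}^2)$, $\alpha_i:=(\sum_jB_{ij}y_j^2)^{1/2}$ and $\beta_j:=(\sum_iB_{ij}x_i^2)^{1/2}$. Take a second point $(x',y')$, with corresponding $\alpha',\beta'$, and put $a_i:=x_i^2-x_i'^2$ and $c_j:=y_j^2-y_j'^2$. From
\[
2(x_iy_j-x_i'y_j')=(x_i-x_i')(y_j+y_j')+(x_i+x_i')(y_j-y_j')
\]
and the triangle inequality, the variance of $G(x,y)-G(x',y')$ is at most
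\[
\frac12\sum_i(x_i-x_i')^2(\alpha_i+\alpha_i')^2+\frac12\sum_j(y_j-y_j')^2(\beta_j+\beta_j')^2.
\]
Squaring the identity $2(x_i\alpha_i-x_i'\alpha_i')=(x_i-x_i')(\alpha_i+\alpha_i')+(x_i+x_i')(\alpha_i-\alpha_i')$ gives
\[
(x_i-x_i')^2(\alpha_i+\alpha_i')^2\le4(x_i\alpha_i-x_i'\alpha_i')^2-2a_i(\alpha_i^2-\alpha_i'^2),
\]
and similarly for the columns. So the variance is at most
\[
2\sum_i(x_i\alpha_i-x_i'\alpha_i')^2+2\sum_j(y_j\beta_j-y_j'\beta_j')^2-2a^TBc.
\]
Moreover, $-2a^TBc\le a^T(BB^T)^{1/2}a+c^T(B^TB)^{1/2}c$. Thus the increments of $G$ have no larger variance than those of
\[
G'(x,y):=\sqrt2\sum_i\gamma_ix_i\alpha_i+\sqrt2\sum_j\gamma_j'y_j\beta_j+\sum_iY_ix_i^2+\sum_jY_j'y_j^2.
\]
Here $\gamma,\gamma',Y,Y'$ are independent centered Gaussian vectors with covariances $I$, $I$, $(BB^T)^{1/2}$ and $(B^TB)^{1/2}$. By the Sudakov--Fernique inequality for processes with equal means \cite[Theorem 2.2.3]{at}, replacing $G$ by $G'$ does not decrease the right side of \eqref{gauss}.

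Now use $\sqrt2\gamma_ix_i\alpha_i\le\frac12\sqrt Dx_i^2+\gamma_i^2\alpha_i^2/\sqrt D$, and the same for the columns. The maximum is then at most the sum of $(\zeta-19\sqrt D)_+$ over $m+n$ variables $\zeta$, one for each line. For row $i$ the variable is
\[
\zeta=Y_i+D^{-1/2}\sum_jB_{ij}\gamma_j'^2,
\]
and the columns are symmetric. The variance of $Y_i$ is at most $(BB^T)_{ii}^{1/2}\le\sqrt D$. Since $(1-u)^{-1/2}\le\exp(u)$ on $[0,1/2]$, we get
\[
\ee\exp(\zeta/4)\le\exp(\sqrt D/32+\sqrt D/2)\le\exp(3\sqrt D/4).
\]
As $u_+\le2\exp(u/4)$, it follows that
\[
\ee\Phi_D(A)\le4n\sqrt{2\pi D}\exp(-4\sqrt D)\le n\exp(-\sqrt D).\qedhere
\]
\end{proof}

The next lemma shows that trimming heavy lines costs little.
\begin{lmm}\label{trimlmm}
Let $A$ be a random nonnegative matrix, each of whose line sums $V$ satisfies $\ee\exp(V/16)\le\exp(D/20)$. Then $\ee\|A-[A]_D\|_1\le Cn$. The hypothesis holds if $A$ has independent binary entries and expected line sums at most $D/2$.
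\end{lmm}
\begin{proof}
We have $V1_{\{V>D\}}\le(D+16)\exp((V-D)/16)$, which has mean at most $(D+16)\exp(-D/80)\le C$. Sum over the lines. For the last claim, use $\ee\exp(V/16)\le\exp((\exp(1/16)-1)\ee V)$.
\end{proof}

We now extract a good set of weights from a random pattern.
\begin{lmm}\label{rsclmm}
Let $p\in(0,1]$ and $D\ge\max\{1,2np\}$. Let $Q$ have independent binary entries, all but $b$ of which have mean at least $p$. Let $G$ be a fixed matrix with entries in $[0,1]$. On an extension of the probability space there are a binary matrix $Q'\le Q$ with line sums at most $D$, and $\xi\ge0$ with $\ee\xi\le C(n+pb)$, such that
\[
p\ip G{\dsq}\le\ip{Q'\circ G}{\dsq}+800\sqrt D\|\Delta\|_*+\xi\quad\text{whenever }\|\Delta\|_\infty\le2.
\]
\end{lmm}
\begin{proof}
By independent thinning, we get $\eta\le Q$ with independent binary entries, of mean $0$ at the $b$ exceptional positions and mean $p$ elsewhere. Put $Q':=[\eta]_D$ and
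\[
\xi_0:=\max_{\|\Delta\|_\infty\le2}\bigl(\ip{(\ee\eta-\eta)\circ G}{\dsq}-800\sqrt D\|\Delta\|_*\bigr).
\]
The inequality holds with $\xi:=\xi_0+4pb+4\|\eta-Q'\|_1$. By Lemma \ref{trimlmm}, it remains to bound $\ee\xi_0$.

Let $\sigma$ be a matrix of independent random signs. We use the contraction principle in the form \cite[Theorem 7]{mz}: if $h_e$ is $L_e$-Lipschitz and $c$ is any function, then replacing each $h_e(\Delta_e)$ by $L_e\Delta_e$ does not decrease $\ee\sup_\Delta(c(\Delta)+\sum\sigma_eh_e(\Delta_e))$. Symmetrization, followed by this principle, gives
\begin{align*}
\ee\xi_0&\le\ee\max_{\|\Delta\|_\infty\le2}\bigl(2\ip{\sigma\circ\eta\circ G}{\dsq}-800\sqrt D\|\Delta\|_*\bigr)\\
&\le\ee\max_{\|\Delta\|_\infty\le2}\bigl(8\ip{\sigma\circ\eta}\Delta-800\sqrt D\|\Delta\|_*\bigr)=16\,\ee\Phi_D(\sigma\circ\eta).
\end{align*}
Finally, $\Phi_D(\sigma\circ\eta)\le\Phi_D(\sigma\circ Q')+\|\eta-Q'\|_1$. This has mean at most $Cn$ by Lemmas \ref{noiselmm} and \ref{trimlmm}.
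\end{proof}

Let $\ck:=\{\Delta:\|\Delta\|_\infty\le2,\ \|\Delta\|_*^2\le8r\|\Delta\|_F^2\}$. We will use the standard fact that
\begin{equation}\label{cone}
\|Z\|_\infty\le1\ \text{ and }\ \|Z\|_*\le\|M\|_*\quad\text{imply}\quad Z-M\in\ck.
\end{equation}
To see it, write $Z-M=\Delta_1+\Delta_2$, where $\Delta_2$ is obtained by projecting on both sides onto the orthogonal complements of the column and row spaces of $M$. Then $\|M+\Delta_2\|_*=\|M\|_*+\|\Delta_2\|_*$, so $\|\Delta_2\|_*\le\|\Delta_1\|_*$. Also, $\Delta_1$ has rank at most $2r$ and $\|\Delta_1\|_F\le\|Z-M\|_F$.

The following lemma reduces both of our noisy upper bounds to a property of the weights.
\begin{lmm}\label{masterlmm}
Take any weight system. Suppose that for some $p\in(0,1]$, $D\in\cd$ and $\xi\ge0$ with $\ee\xi\le C(n+p\ve(p)mn)$,
\begin{equation}\label{rsc}
p\|\Delta\|_F^2\le C\bigl(\ip{W_D}{\dsq}+\sqrt D\|\Delta\|_*+\xi\bigr)\quad\text{for all }\Delta\in\ck.
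\end{equation}
Then the estimator \eqref{program} satisfies
\[
\mse(\hat M)\le C\Bigl(\frac{rD}{p^2mn}+\frac1{pm}+\ve(p)\Bigr).
\]
\end{lmm}
\begin{proof}
We first show that $M$ is usually feasible. Condition on the weights, fix $D'\in\cd$, and let $A:=\frac12W_{D'}\circ(M-X)$. By Lemma \ref{noiselmm} and Markov's inequality, the event $\Phi_{D'}(A)>n$ has probability at most $\exp(-\sqrt{D'})$. Moreover, $\ee\Phi_{D'}(A)\le n/2$, and changing $X_e$ changes $\Phi_{D'}(A)$ by at most $(W_{D'})_e$. The squares of these numbers sum to at most $nD'$. So the bounded differences inequality bounds the same probability by $\exp(-n/(2D'))$. One of the two bounds is at most $\exp(-n^{1/3}/2)$. Summing over $D'$, we see that $M$ is infeasible with probability at most $C/n$. This event contributes at most $C/n$ to the error.

If $M$ is feasible, then $\Delta:=\hat M-M\in\ck$ by \eqref{cone}. Use \eqref{phidef} with $T=\Delta/2$ in the constraint for $\hat M$, and with $T=-\Delta/2$ in the constraint for $M$. Adding the results gives
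\[
\ip{W_D}{\dsq}\le400\sqrt D\|\Delta\|_*+8n.
\]
Hence $p\|\Delta\|_F^2\le C(\sqrt{rD}\|\Delta\|_F+n+\xi)$, and so $\|\Delta\|_F^2\le C(rD/p^2+(n+\xi)/p)$. Take expectations and divide by $mn$.
\end{proof}

We are now ready to prove the two theorems. Since the error of each of our estimators is at most $4$, we may assume in all upper bounds that $pm\ge1$.

\begin{proof}[Proof of Theorem \ref{mainthm}(a)]
Take $D\in\cd$ with $2np\le D<4np$. Apply Lemma \ref{rsclmm} with $Q=P$ and $G=J$. Since $D/(4n)\le p$, we have $\delta_D(W_D)\le\delta_D(Q')\le\xi$. Since $D/(4n)\ge p/2$, this implies \eqref{rsc}. Lemma \ref{masterlmm} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crthm}]
The matrix $\Delta=\hat M-M$ lies in $\ck$ and vanishes on $\Omega$. Lemma \ref{rsclmm} with $Q=P$, $G=J$ and $D=2np$ gives $p\|\Delta\|_F^2\le C\sqrt{rnp}\,\|\Delta\|_F+\xi$. Thus $\|\Delta\|_F^2\le C(rn+\xi)/p$, which proves the claim.
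\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(b)]
Enter the given numbers into an array $(p_{ij})$ in increasing order, row by row, and put $\pi_i:=p_{in}$. Let $h$ be the largest integer in $[1,m/r]$ with $h\pi_{rh}\le1$. We claim that $R\le4rh/m$. This is clear if $r(h+1)>m$. Otherwise $p:=\pi_{r(h+1)}>1/(h+1)$, and both $r/(pm)$ and $\ve(p)$ are at most $r(h+1)/m$.

Put $k(i):=\lceil i/h\rceil$ for $i\le rh$, and $k(i):=1$ for $i>rh$. Choose $a_i\in[1/4,1/2]$ for $i\le rh$, $a_i\in(0,1/(2\sqrt m)]$ for $i>rh$, and $b_j\in[1/2,1]$, so that the products $a_ib_j$ are all distinct. Let $f$ be an even piecewise linear function with $f(a_ib_j)=p_{ij}$. For $\theta\in\{-1,1\}^{r\times n}$, define $m_{ij}:=\theta_{k(i)j}a_ib_j$. These matrices have rank at most $r$.

The Kullback--Leibler divergence between signs with means $u$ and $-u$ is at most $3u^2$ when $|u|\le1/2$. So flipping $\theta_{kj}$ changes the law of the data by a divergence of at most
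\[
3\sum_{i:k(i)=k}p_{ij}(a_ib_j)^2\le\frac34(h\pi_{rh}+1)\le\frac32.
\]
By Pinsker's inequality, the total variation distance is at most $\sqrt3/2$. For $i\le rh$, the two possible values of $m_{ij}$ are $\pm u$ with $u\ge1/8$. The average of the two risks for this entry is therefore at least $(1-\sqrt3/2)/64$. Averaging over $\theta$ and over the entries gives $\mse(\hat M)\ge rh/(Cm)$ for some $\theta$.
\end{proof}

\section{Proof of Theorem \ref{convthm}}
Fix $D\in\cd$ and use the notation of Subsection \ref{convsec}. The function $F_S$ is strictly convex and tends to infinity at the boundary of its bounded domain, so it has a unique minimizer. The first lemma collects what we need from the optimality conditions. The use of the log-determinant to obtain entrywise stability is borrowed from online learning \cite{christiano}.

\begin{lmm}\label{kktlmm}
For every set $S$ of positions:
\begin{enumerate}
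\item the line sums of $w(S)$ are at most $3d$;
\item $\|w(S)-\frac dn(J-g(S))\|_\op\le5\sqrt d$;
\item if $e\in S$, then $g_e(S)\le w_e(S)$ and $g_e(S\setminus\{e\})\le w_e(S)$.
\end{enumerate}
\end{lmm}
\begin{proof}
Let $\Gamma$ be the minimizer, and put $A:=w(S)-\frac dn(J-g(S))$. Since $\phi(3-x)=1-\phi(x-2)$, the matrix $A$ is the gradient in $\Lambda$ of the two sums in $F_S$. The derivative of $F_S$ vanishes in every symmetric direction with zero diagonal. Hence, for some vector $y$,
\begin{equation}\label{kkt}
d\,\Gamma^{-1}=\frac{\sqrt d}2\begin{pmatrix}0&A\\A^T&0\end{pmatrix}+\operatorname{diag}(y).
\end{equation}
We have $y_i=d(\Gamma^{-1})_{ii}\ge d$, because $\Gamma_{ii}=1$. Multiply \eqref{kkt} by $\Gamma$ and read off the diagonal. If $\cl$ is the line with index $i\in\{1,\dots,m+n\}$, this gives
\[
d=y_i+\frac12\sum_{e\in\cl}A_e\Lambda_e.
\]
Now $w_e>0$ forces $\Lambda_e>1$, and $g_e<1$ forces $\Lambda_e<3$. So $A_e\Lambda_e\ge w_e-3d/n$, and
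\[
y_i+\frac12\sum_{e\in\cl}w_e\le\frac{5d}2.
\]
This proves (1), and also that $y_i\le5d/2$. The block matrix in \eqref{kkt} has least eigenvalue $-\|A\|_\op$, and the left side is positive definite. This proves (2).

The first inequality in (3) is immediate. For the second, let $e=(i,j)$, let $\Gamma'$ and $\Lambda'$ correspond to $S\setminus\{e\}$, and put $H:=\Gamma-\Gamma'$. At a point $\Sigma$ of the domain, the second derivative of $-\log\det$ in direction $H$ is $\|\Sigma^{-1/2}H\Sigma^{-1/2}\|_F^2$. This is at least $H_{i,m+j}^2$, because the columns of $\Sigma^{1/2}$ are unit vectors. Therefore $h(s):=F_{S\setminus\{e\}}(\Gamma'+sH)$ satisfies
\[
h'(1)-h'(0)\ge dH_{i,m+j}^2=(\Lambda_e-\Lambda_e')^2.
\]
By the optimality of the two endpoints, $h'(0)=0$ and $h'(1)=-\phi(\Lambda_e-1)(\Lambda_e-\Lambda_e')$. Thus $|\Lambda_e-\Lambda_e'|\le1$, and $\phi(\Lambda_e'-2)\le\phi(\Lambda_e-1)$.
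\end{proof}

Next we show that the region $\bar g$ contains few observations in each line, although it was computed from only part of $\Omega$. Passing from a leave-one-out bound to an exponential bound, by averaging in time and using a forward and a backward martingale, is an idea of Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy \cite{acsz}.

\begin{lmm}\label{looklmm}
We have $\ee\|P\circ\bar g-[P\circ\bar g]_D\|_1\le Cn$.
\end{lmm}
\begin{proof}
Condition on $\Omega$, and let $\cl$ be the set of observed positions in a given line. Define
\[
U:=\int_{1/4}^{1/2}\sum_{e\in\cl\setminus\Omega_t}g_e(\Omega_t)\,dt,\qquad
N:=\sum_{e\in\cl:\,1/4<t_e\le1/2}g_e(\Omega_{t_e}\setminus\{e\}).
\]
We use the exponential martingale of a finite Markov chain. Suppose that the chain has bounded jump rates $\lambda$, that each jump earns a reward $a$, and that $N$ is the total reward. Then for real $\theta$, the variable $\exp(\theta N-\int\sum\lambda(\exp(\theta a)-1)\,dt)$ has mean one, where the sum is over the jumps available at time $t$.

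Forward in time, $\Omega_t$ is a Markov chain in which each $e\in\Omega\setminus\Omega_t$ is added at rate $1/(1-t)\ge1$. The reward is $g_e(\Omega_t)$ if $e\in\cl$, and zero otherwise. Take $\theta=-1$. Since $1-\exp(-a)\ge a/2$ on $[0,1]$, we get
\[
\ee\exp(U/2-N)\le1.
\]
Backward in time, from $1/2$ to $1/4$, each $e\in\Omega_t$ is removed at rate $1/t\le4$. The reward is $g_e(\Omega_t\setminus\{e\})$ if $e\in\cl$, and the total reward is the same variable $N$. By parts (1) and (3) of Lemma \ref{kktlmm}, the available rewards always sum to at most $3d$. Take $\theta=1$. Since $\exp(a)-1\le2a$ on $[0,1]$, we get
\[
\ee\exp(N)\le\exp(6d).
\]
The Cauchy--Schwarz inequality now gives $\ee\exp(U/4)\le\exp(3d)$.

By Lemma \ref{kktlmm} again, $\sum_{e\in\cl\cap\Omega_t}g_e(\Omega_t)\le3d$. So the line sum $V:=\sum_{e\in\cl}\bar g_e$ is at most $3d+4U$. Thus $\ee\exp(V/16)\le\exp(51d/16)\le\exp(D/20)$, and Lemma \ref{trimlmm} applies.
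\end{proof}

The inequality $\|\dsq\|_*\le\|\Delta\|_{\max}\|\Delta\|_*$, which underlies \cite[Lemma 1]{wwmc}, would require us to constrain the max-norm of the estimator, and hence to know $r$. The following substitute avoids this.

\begin{lmm}\label{schurlmm}
For every $\Delta\in\ck$ there is a matrix $T$ with $0\le T\le\dsq$ entrywise, such that $\|T\|_*\le8\sqrt r\|\Delta\|_*$ and $\ip JT\ge\frac12\|\Delta\|_F^2$.
\end{lmm}
\begin{proof}
Write $\Delta_{ij}=\ip{u_i}{v_j}$ with $\sum|u_i|^2=\sum|v_j|^2=\|\Delta\|_*$. We may discard zero rows and columns. Put
\[
x_{ij}:=\frac{|u_i||v_j|}{8\sqrt r},\qquad K_{ij}:=\frac{\Delta_{ij}^2}{|u_i||v_j|},\qquad T_{ij}:=8\sqrt r\,K_{ij}\min\{x_{ij},x_{ij}^{-1}\}.
\]
Then $0\le T_{ij}\le\Delta_{ij}^2$, with $T_{ij}=\Delta_{ij}^2$ when $x_{ij}\le1$. The number of positions with $x_{ij}>1$ is at most $\sum x_{ij}^2=\|\Delta\|_*^2/(64r)\le\|\Delta\|_F^2/8$. Since $\Delta_{ij}^2\le4$, the bound on $\ip JT$ follows.

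The entry $K_{ij}$ is the inner product of $u_i\otimes u_i/|u_i|$ and $v_j\otimes v_j/|v_j|$, whose lengths are $|u_i|$ and $|v_j|$. So $\|K\|_*\le\|\Delta\|_*$. If $\tau$ is a standard Cauchy variable, then $\min\{x,x^{-1}\}=\ee\exp(\sqrt{-1}\,\tau\log x)$. Thus $T/(8\sqrt r)$ is an average of matrices obtained from $K$ by multiplying rows and columns by complex numbers of modulus one. Each of these has the same nuclear norm as $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convthm}]
By Lemma \ref{masterlmm}, it suffices to verify \eqref{rsc} for some $D\le C\kappa np$. Recall that we may assume $np\ge1$.

First suppose that $\kappa=1+L/(pn)$. Take $D\in\cd$ with $2(np+L)\le D<4(np+L)$. Apply Lemma \ref{rsclmm} with $Q=P$ and $G=J$, and note that
\[
\ip{Q'}{\dsq}\le3\ip{W_D}{\dsq}+4\|P-[P]_D\|_1.
\]
The last term has mean at most $Cn$ by Lemma \ref{trimlmm}. This gives \eqref{rsc}.

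Otherwise $\kappa=\sqrt r\le2/p$, and there is $D\in\cd$ with $25np\sqrt r<D\le50np\sqrt r$. Take $\Delta\in\ck$, and let $T$ be given by Lemma \ref{schurlmm}. Then
\begin{equation}\label{split}
\tfrac12\|\Delta\|_F^2\le\ip{J-\bar g}T+\ip{\bar g}{\dsq}.
\end{equation}
Averaging part (2) of Lemma \ref{kktlmm} over time, we get
\[
\frac dn\ip{J-\bar g}T\le\ip{\bar w}T+5\sqrt d\|T\|_*\le3\ip{W_D}{\dsq}+4\sqrt{rD}\|\Delta\|_*.
\]
Since $d/n\ge p\sqrt r/4$, this shows that
\begin{equation}\label{dense}
p\ip{J-\bar g}T\le12\ip{W_D}{\dsq}+16\sqrt D\|\Delta\|_*.
\end{equation}

For the other term in \eqref{split}, condition on $(\Omega_t)_{t\le1/2}$, which determines $\bar g$. The entries of $P$ remain independent. The conditional mean of $P_e$ is $1$ if $e\in\Omega_{1/2}$, and $p_e/(2-p_e)$ otherwise. In both cases it is at least $p_e/2$. So we may apply Lemma \ref{rsclmm} conditionally, with $G=\bar g$, $b\le\ve(p)mn$, and $p/2$ in place of $p$. Simultaneously for all $\Delta\in\ck$, this gives
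\begin{equation}\label{sparse}
\frac p2\ip{\bar g}{\dsq}\le3\ip{W_D}{\dsq}+800\sqrt D\|\Delta\|_*+\xi',
\end{equation}
where $\xi':=\xi+4\|P\circ\bar g-[P\circ\bar g]_D\|_1$. By Lemma \ref{looklmm}, $\ee\xi'\le C(n+p\ve(p)mn)$. Together, \eqref{split}, \eqref{dense} and \eqref{sparse} give \eqref{rsc}.
\end{proof}

\section{Proof of Theorem \ref{lowthm}}
We construct a random matrix $M$ for which the average error is large. Let $k\ge2$ be the largest power of two not exceeding $\kappa^2/4$, so that $\sqrt k>\kappa/\sqrt8$. Let $H$ be a $k\times k$ Hadamard matrix. Put
\[
q:=p\sqrt k,\qquad\gamma:=\frac p{2q-p},\qquad s:=\Bigl\lfloor\frac r{2k}\Bigr\rfloor,\qquad\rho^2:=\frac{k^{3/2}}{64np}.
\]
The hypotheses imply that $0<\gamma<1$, $q\le1/2$ and $np\ge r^2/\sqrt k$. They also give
\begin{equation}\label{params}
s\ge\frac r{4k},\qquad s\rho\le\frac1{16},\qquad16\ell^2k^{5/2}p\le\frac12.
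\end{equation}

Regard the $2n$ lines as the vertices of a complete bipartite graph whose edges are the positions. Give each vertex $u$ the following labels, all independent: $z_u\in\{0,1,\dots,s\}$, taking each nonzero value with probability $\rho$; uniform indices $a_u,b_u\in\{1,\dots,k\}$; and uniform signs $\sigma_u,\tau_u$. For an edge $e$ joining row $i$ to column $j$, define
\[
I_e:=1_{\{z_i=z_j\ne0\}},\qquad U_e:=\sigma_i\sigma_jH_{a_ia_j},\qquad V_e:=\tau_i\tau_jH_{b_ib_j},
\]
and
\[
m_e:=I_e\Bigl(\frac{1+\gamma}2U_e+\frac{1-\gamma}2V_e\Bigr).
\]
Then $M$ has rank at most $2ks\le r$, and its entries lie in $\{0,\pm\gamma,\pm1\}$. Let $f$ be the piecewise linear function with $f(0)=q$, $f(\pm\gamma)=2q-p$ and $f(\pm1)=p$. Clearly $p\le f\le\kappa p$. Checking the cases $U_e=\pm V_e$ shows that
\begin{equation}\label{means}
f(m_e)m_e=pI_eU_e,\qquad q-f(m_e)=(q-p)I_eU_eV_e.
\end{equation}

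The data at $e$ is encoded by $Y_e:=P_eX_e\in\{0,\pm1\}$. Let
\[
\chi_0(y):=1,\qquad\chi_1(y):=\frac y{\sqrt q},\qquad\chi_2(y):=\frac{q-y^2}{\sqrt{q(1-q)}}.
\]
Given the labels, the $Y_e$ are independent, and these three functions of $Y_e$ are orthonormal whenever $I_e=0$. By \eqref{means}, the conditional means of $\chi_1(Y_e)$ and $\chi_2(Y_e)$ are $\lambda_1I_eU_e$ and $\lambda_2I_eU_eV_e$, where $\lambda_1^2=p^2/q$ and $\lambda_2^2\le2q$.

For a map $\alpha$ from positions to $\{0,1,2\}$, let $|\alpha|$ be the size of its support, and put $\chi_\alpha:=\prod_e\chi_{\alpha_e}(Y_e)$. Each entry of an estimator of degree at most $\ell$ is a linear combination of the $\chi_\alpha$ with $|\alpha|\le\ell$. Fix a position $o$. Let $G_\alpha$ be the multigraph formed by the support of $\alpha$ and one additional copy of $o$, and let $v(\alpha)$ be its number of vertices. Let $\cg$ be the set of $\beta$ such that $|\beta|\le\ell$ and $G_\beta$ is connected. Finally, put $c_\beta:=\ee(m_o\chi_\beta)$.

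The next lemma follows the method of Sohn and Wein \cite{sw} for planted submatrices.
\begin{lmm}\label{duallmm}
If $F$ is in the span of $\{\chi_\alpha:|\alpha|\le\ell\}$, then
\[
\ee(F-m_o)^2\ge\ee m_o^2-\sum_{\beta\in\cg}2^{v(\beta)}c_\beta^2.
\]
\end{lmm}
\begin{proof}
Let $Z_\beta$ be the indicator of the event that $z_u=0$ at every vertex of $G_\beta$, and put
\[
h:=\sum_{\beta\in\cg}c_\beta(1-s\rho)^{-v(\beta)}Z_\beta\chi_\beta.
\]
Take $\alpha$ with $|\alpha|\le\ell$, and let $\alpha_0\in\cg$ be its restriction to the component of $o$ in $G_\alpha$. When $Z_\beta=1$, we have $I_e=0$ for every edge touching $G_\beta$. By conditional orthonormality, $\ee(Z_\beta\chi_\beta\chi_\alpha)$ vanishes unless $\alpha$ and $\beta$ agree on all these edges, that is, unless $\beta=\alpha_0$. Disjoint sets of vertices have independent labels, so
\[
\ee(h\chi_\alpha)=c_{\alpha_0}\ee\chi_{\alpha-\alpha_0}=\ee(m_o\chi_\alpha).
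\]
Hence $\ee(hF)=\ee(m_oF)$, and
\[
\ee(F-m_o)^2=\ee(F-h)^2+\ee m_o^2-\ee h^2.
\]
The terms of $h$ are orthogonal, again by conditional orthonormality. Thus $\ee h^2=\sum c_\beta^2(1-s\rho)^{-v(\beta)}$, and $1-s\rho\ge1/2$.
\end{proof}

For a multigraph $G$ whose edges are positions, put $t(G):=\ee\prod_{e\in G}U_e$. Let $|G|$ be its number of edges and $\omega(G)$ its cycle rank, that is, edges minus vertices plus components. The following is a special case of a bound of Mingo and Speicher \cite{ms}. We include a short proof.
\begin{lmm}\label{graphlmm}
If $G$ has a vertex of odd degree, then $t(G)=0$. In all cases, $|t(G)|\le k^{\omega(G)-|G|/2}$.
\end{lmm}
\begin{proof}
The first claim follows by averaging over the signs $\sigma_u$. For the second, we may assume that $G$ is connected, has $v$ vertices, and has an Euler circuit. With the orthogonal matrix $O:=H/\sqrt k$, we have
\[
t(G)=k^{|G|/2-v}\sum_a\prod_{(i,j)\in G}O_{a_ia_j},
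\]
where the sum is over all assignments of indices to vertices. Form the product of the matrices $O$ or $O^T$ along the circuit. For each pair of successive visits to the same vertex, take an independent diagonal matrix of random signs and insert it at both visits. Averaging forces the indices at these visits to agree, so the expected trace of the product is the sum above. The product is orthogonal, and so its trace is at most $k$ in absolute value. Since $\omega(G)=|G|-v+1$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowthm}]
Take $\beta\in\cg$, and write $v=v(\beta)$ and $\omega=\omega(G_\beta)$. Then $|\beta|=v-2+\omega$. Let $E_1$ and $E_2$ be the sets where $\beta$ equals $1$ and $2$. Since $G_\beta$ is connected,
\begin{multline*}
c_\beta=s\rho^v\lambda_1^{|E_1|}\lambda_2^{|E_2|}\Bigl(\frac{1+\gamma}2\,t(E_1+E_2+o)\,t(E_2)\\
+\frac{1-\gamma}2\,t(E_1+E_2)\,t(E_2+o)\Bigr),
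\end{multline*}
where $+$ is the union of multigraphs. If $\omega=0$, then $G_\beta$ is a tree and both products vanish. In general, all four graphs have cycle rank at most $\omega$, and each product involves $|E_1|+2|E_2|+1$ edges. Put $N:=n\rho^2$. Both $\lambda_1^2/k$ and $\lambda_2^2/k^2$ are at most $2p/k^{3/2}=1/(32N)$. So Lemma \ref{graphlmm} gives
\[
c_\beta^2\le s^2\rho^{2v}(32N)^{-|\beta|}k^{4\omega-1}.
\]

There are at most $4^vn^{v-2}v^{2\omega}2^{|\beta|}$ choices of $\beta$ with given $v$ and $\omega$. To see this, choose a plane spanning tree of $G_\beta$ rooted at the edge $o$, then the names of its other $v-2$ vertices, then the $\omega$ remaining edges, and finally the values of $\beta$. When $\omega\ge1$ we have $v\le\ell+1\le2\ell$, and so $v^2k^4/(16N)=4v^2k^{5/2}p\le1/2$ by \eqref{params}. Therefore
\[
\sum_{\beta\in\cg}2^{v(\beta)}c_\beta^2\le\frac{64s^2\rho^4}k\sum_{2\le v\le\ell+1}\ \sum_{\omega\ge1}2^{-(v-2)}\Bigl(\frac{v^2k^4}{16N}\Bigr)^\omega\le\frac{128s^2\rho^4}k\le\frac{s\rho^2}4.
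\]
The last step uses $s\rho^2\le(s\rho)^2\le1/256$ and $k\ge2$. On the other hand, $\ee m_o^2=s\rho^2(1+\gamma^2)/2\ge s\rho^2/2$. By Lemma \ref{duallmm} and \eqref{params}, every estimator of degree at most $\ell$ satisfies
\[
\ee(\hat m_o-m_o)^2\ge\frac{s\rho^2}4\ge\frac{r\sqrt k}{1024\,np}\ge\frac{\kappa\,r}{3000\,np}.
\]
This holds for every position $o$. Averaging over $o$, we see that some realization of $M$ has at least this mean squared error.
\end{proof}

\end{document}
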